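\documentclass[11pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}

\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\overline{Q}}
\newcommand{\jj}{\underline{j}}
\newcommand{\hj}{\underline{\widehat{\jmath}}}
\newcommand{\la}{\lambda}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\md}{\text{-mod}}

\begin{document}

\title[The reflection equivalence for wreath products]
{A short proof of the reflection equivalence for deformed
wreath products of preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gan's reflection functors relate the module categories of deformed
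wreath products of preprojective algebras, and are equivalences for
generic parameters. We give a short proof that these functors exist
and are equivalences, for any quiver and over any commutative ring.
The proof rests on one commutation property, which allows the higher
rank functor to be handled by the formulas of rank one.
\end{abstract}

\maketitle

\section{\bf Introduction}

Crawley-Boevey and Holland \cite{CBH} showed that the deformed
preprojective algebras $\Pi_\la$ and $\Pi_{r_i\la}$ of a quiver are
Morita equivalent if $i$ is a vertex without edge-loop and
$\la_i\neq0$. Gan and Ginzburg \cite{GG} deformed the wreath product of
$\Pi_\la$ with $S_n$ to an algebra $\A_{n,\la,\nu}$, which for an affine
Dynkin quiver is Morita equivalent to a symplectic reflection algebra.
Gan then constructed, for all parameters, a functor $F_i$ from
$\A_{n,\la,\nu}$-modules to $\A_{n,r_i\la,\nu}$-modules. He proved that
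$F_i$ is an equivalence, with $F_i^2\cong1$, under an invertibility
condition on $\la_i$ and $\nu$; see
\cite[Proposition 2.7 and Theorem 5.1]{Ga}. Our aim is to give a simpler
proof of both results, with the same functor and the same hypotheses.
They are Proposition \ref{functor} and Theorem \ref{equivalence} below.

Most of the work in \cite{Ga} goes into showing that $F_i(V)$ is a
module. Four lemmas, with twelve parts in all, prepare a long computation
of the relations. The equivalence then requires an induction which
determines an intersection of images. A second approach, over
$\mathbb C$ and through isomorphisms of idempotent subalgebras, is due to
Etingof, Gan, Ginzburg and Oblomkov \cite[\S6]{EGGO}, who also proved the
braid relations. For $n=1$ there is a detailed treatment in \cite{CBK}.

In rank one, the reflection is built from two maps
$\mu:V_i\to\bigoplus_{h(a)=i}V_{t(a)}$ and
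$\pi:\bigoplus_{h(a)=i}V_{t(a)}\to V_i$. One replaces $V_i$ by $\Ker\pi$
and $\mu\pi$ by $\mu\pi-\la_i$. In rank $n$ there are such maps
$\mu_\ell,\pi_\ell$ in each of $n$ positions, and the difficulty is that
different positions do not commute. We regard the direct sum as an extra
vertex $w$ and work with
$$z_\ell=\mu_\ell\pi_\ell+\nu\sum_m s_{\ell m},$$
where $m$ runs over the other positions occupied by $w$. The key fact is
that \emph{$z_\ell$ commutes with $\mu_m$ and $\pi_m$ for all
$m\neq\ell$}. The reflection becomes the shift
$z_\ell\mapsto z_\ell-\la_i$. Each relation can then be checked in a line
or two, and so can the linearity of the natural map $V\to F_i^2(V)$. We
do not need to compute the image of this map. Its kernel and cokernel
vanish when no position is occupied by $i$, and the hypothesis forces
such modules to be zero. The argument uses no presentation of an
idempotent subalgebra, no PBW theorem, and no representation theory of
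$S_n$.

Several ingredients come from earlier work. The functor $F_i$ and the map
$V\to F_i^2(V)$ are Gan's, and Lemma \ref{relations}(i)--(ii) is part of
\cite[Lemma 2.2]{Ga}. The expression $z_\ell$ is visible in his formula
for the reflected edges; what we add is its commutation property and the
proof built on it. That property is a form of the invariance of a moment
map, compare the modules constructed in \cite{Mo}. Identity
(\ref{hecke}) is a relation of degenerate affine Hecke type, of the kind
found in \cite{EGO}. The idea of testing modules on the idempotent which
omits $i$ is, to our knowledge, due in higher rank to \cite[\S6]{EGGO}.
No result of these papers is assumed in the proofs.

Section 2 defines the algebras and the functor, and states two lemmas,
which are proved in Section 3. Section 4 shows that $F_i(V)$ is a module.
Section 5 contains the proof of the equivalence and two consequences.

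\section{\bf The reflection functors}

\subsection{}
Fix a commutative ring $\kk$ with $1$, an integer $n\geq1$, and a finite
quiver $Q$ with vertex set $I$. An edge $x$ goes from $t(x)$ to $h(x)$.
The double $\QQ$ has a further edge $x^*$ in the opposite direction for
each $x\in Q$. For $x\in Q$ put $\omega(x^*,x)=1$ and $\omega(x,x^*)=-1$,
and let $\omega$ vanish on all other pairs of edges of $\QQ$.

We call $\jj=(j_1,\ldots,j_n)\in I^n$ a \emph{word}, with the
\emph{letter} $j_\ell$ in \emph{position} $\ell$. The group $S_n$ acts on
words by permuting positions, and $s_{\ell m}$ is the transposition of
$\ell$ and $m$. If $S_n$ acts on a direct sum $\bigoplus V_{\jj}$ with
$\sigma V_{\jj}=V_{\sigma\jj}$, we let $C_\ell$ be the operator given by
$$C_\ell:=\sum_{m\neq\ell,\ j_m=j_\ell}s_{\ell m}\qquad\text{on }V_{\jj}.$$
Here is the definition of \cite{GG}, phrased in terms of modules.

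\begin{definition}\label{algebra}
Let $\la\in\kk^I$ and $\nu\in\kk$. An $\A_{n,\la,\nu}$-module is a
$\kk$-module $V=\bigoplus_{\jj\in I^n}V_{\jj}$ with an action of $S_n$
such that $\sigma V_{\jj}=V_{\sigma\jj}$, and with operators $x_\ell$ for
$x\in\QQ$ and $1\leq\ell\leq n$. The operator $x_\ell$ changes the letter
$t(x)$ in position $\ell$ into $h(x)$, and is zero on $V_{\jj}$ if
$j_\ell\neq t(x)$. We require $\sigma x_\ell=x_{\sigma(\ell)}\sigma$ and
the following relations.
\begin{itemize}
\item[{\rm (I)}]
$\sum_{x\in Q}[x_\ell,x^*_\ell]=\la_{j_\ell}+\nu C_\ell$ on $V_{\jj}$.
\item[{\rm (II)}]
$[x_\ell,y_m]=\omega(x,y)\,\nu s_{\ell m}$ on $V_{\jj}$, for $\ell\neq m$
and $x,y\in\QQ$ with $j_\ell=t(x)$, $j_m=t(y)$.
\end{itemize}
\end{definition}

The algebra $\A_{n,\la,\nu}$ itself is generated by $S_n$, the $x_\ell$,
and the projections $e_{\jj}$ onto the summands $V_{\jj}$, subject to
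these conditions. As in (II), an identity between operators will always
be asserted only on words which have the appropriate source letters in
the positions concerned.

\subsection{}
Fix a vertex $i$ without edge-loop. Replacing a pair $(x,x^*)$ by
$(x^*,-x)$ preserves (I) and (II), so, as in \cite{Ga}, we orient $Q$ to
make $i$ a sink. Let $R$ be the set of edges of $Q$ with head $i$, and let
$R_j\subset R$ consist of those with tail $j$. The reflected parameter is
$$(r_i\la)_i=-\la_i,\qquad (r_i\la)_j=\la_j+|R_j|\,\la_i\quad(j\neq i).$$
From here on, $a$ and $c$ denote edges in $R$, and $b$ denotes an edge of
$\QQ$ not incident to $i$. Every edge of $\QQ$ has one of the forms $a$,
$a^*$, $b$.

Let $V$ be an $\A_{n,\la,\nu}$-module. We introduce a new letter $w$,
which stands for the direct sum of the tails of the edges in $R$. For a
word $\jj\in(I\sqcup\{w\})^n$, put
$$V_{\jj}:=\bigoplus_{\xi}V_{t(\jj,\xi)}.$$
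Here $\xi$ runs over the maps $\{m\mid j_m=w\}\to R$, and $t(\jj,\xi)$ is
obtained from $\jj$ by replacing the $w$ in each position $m$ by
$t(\xi(m))$. If $j_\ell=t(x)$, then $x_\ell$ acts on $V_{\jj}$ summand by
summand, keeping $\xi$. A permutation $\sigma$ takes the summand $\xi$ of
$V_{\jj}$ to the summand $\xi\sigma^{-1}$ of $V_{\sigma\jj}$. The
definition of $C_\ell$ applies to the new words too.

If $j_\ell=w$, the summands with $\xi(\ell)=a$ make up the space attached
to the word with $t(a)$ in position $\ell$. Write $\iota^a_\ell$ for the
inclusion of this space and $p^a_\ell$ for the projection onto it, so that
$$p^a_\ell\iota^c_\ell=\delta_{ac},\qquad\sum_{a\in R}\iota^a_\ell p^a_\ell=1.$$
Define
$$\pi_\ell:=\sum_{a\in R}a_\ell\,p^a_\ell,\qquad
\mu_\ell:=\sum_{a\in R}\iota^a_\ell\,a^*_\ell,\qquad
z_\ell:=\mu_\ell\pi_\ell+\nu C_\ell.$$
In position $\ell$, the operator $\pi_\ell$ changes $w$ into $i$, and
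$\mu_\ell$ changes $i$ into $w$, while $z_\ell$ acts on words with
$j_\ell=w$. Note that $a_\ell=\pi_\ell\iota^a_\ell$ and
$a^*_\ell=p^a_\ell\mu_\ell$.

We shall use the following rules without comment.
\begin{itemize}
\item Each of these operators satisfies
$\sigma f_\ell=f_{\sigma(\ell)}\sigma$.
\item For $m\neq\ell$, the maps $\iota^a_\ell$ and $p^a_\ell$ commute with
$\iota^c_m$, $p^c_m$ and all edge operators $x_m$, hence with $\pi_m$ and
$\mu_m$.
\item Relation (II) holds on the new words, since all its terms keep
$\xi$. In particular, $b_\ell$ commutes with $\pi_m$ and $\mu_m$ for
$m\neq\ell$.
\end{itemize}

The first lemma rewrites the remaining relations.

\begin{lemma}\label{relations}
The following hold on $V_{\jj}$, for $\jj\in(I\sqcup\{w\})^n$.

{\rm (i)} $[\pi_\ell,\pi_m]=[\mu_\ell,\mu_m]=0$ and
$[\mu_\ell,\pi_m]=\nu s_{\ell m}$, for $\ell\neq m$.

{\rm (ii)} $\pi_\ell\mu_\ell=\la_i+\nu C_\ell$, if $j_\ell=i$.

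{\rm (iii)} If $j_\ell=j\in I\setminus\{i\}$, then
$$\sum_{b\in Q\setminus R}[b_\ell,b^*_\ell]
-\sum_{a\in R_j}p^a_\ell z_\ell\iota^a_\ell=\la_j+\nu C_\ell.$$
\end{lemma}

The second is the key to everything that follows.

\begin{lemma}\label{key}
For $m\neq\ell$, the operator $z_\ell$ commutes with $\mu_m$, $\pi_m$ and
$b_m$. Moreover,
$$[z_\ell,\iota^a_m]=\nu s_{\ell m}\iota^a_m,\qquad
[p^a_m,z_\ell]=\nu p^a_m s_{\ell m}.$$
\end{lemma}

Both lemmas are proved in Section 3.

\subsection{}
For $\jj\in I^n$, let $\Delta(\jj):=\{m\mid j_m=i\}$, and let $\hj$ be
the word obtained from $\jj$ by changing every $i$ into $w$.

\begin{definition}\label{reflection}
Let $F_i(V):=V'=\bigoplus_{\jj\in I^n}V'_{\jj}$, where
$$V'_{\jj}:=\{v\in V_{\hj}\mid \pi_mv=0\text{ for all }m\in\Delta(\jj)\}.$$
The group $S_n$ acts by restriction, and the edges act by
$$b'_\ell:=b_\ell,\qquad (a^*)'_\ell:=p^a_\ell,\qquad
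a'_\ell:=(z_\ell-\la_i)\,\iota^a_\ell.$$
\end{definition}

This is the functor of \cite[\S2]{Ga}. In the notation used there,
$V_{\hj}$ is $V(\jj,\Delta(\jj))$, the maps $\iota^a_\ell$ and $p^a_\ell$
are $\tau_!$ and $\tau^!$, and $a'_\ell$ is $\theta$.

\begin{proposition}\label{functor}
For all $\la$ and $\nu$, Definition \ref{reflection} gives a functor
$$F_i:\A_{n,\la,\nu}\md\longrightarrow\A_{n,r_i\la,\nu}\md.$$
\end{proposition}

The proof is in Section 4.

\section{\bf Proofs of the two lemmas}

\begin{proof}[Proof of Lemma \ref{relations}]
(i) The first two commutators vanish by (II), because
$\omega(a,c)=\omega(a^*,c^*)=0$. Since $\omega(a^*,c)=\delta_{ac}$, the
third is
$$\sum_{a,c}\iota^a_\ell\,[a^*_\ell,c_m]\,p^c_m
=\nu\sum_a\iota^a_\ell s_{\ell m}p^a_m
=\nu\sum_a\iota^a_\ell p^a_\ell s_{\ell m}=\nu s_{\ell m}.$$

(ii) We have $\pi_\ell\mu_\ell=\sum_a a_\ell a^*_\ell$. Apply (I) to each
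summand $V_{t(\jj,\xi)}$, noting that $\jj$ and $t(\jj,\xi)$ have the
letter $i$ in the same positions.

(iii) Apply (I) to each summand again. The left side is
$$\sum_{b\in Q\setminus R}[b_\ell,b^*_\ell]
-\sum_{a\in R_j}p^a_\ell\mu_\ell\pi_\ell\iota^a_\ell.$$
The right side is $\la_j+\nu C_\ell$, plus one extra term for each $m$
with $j_m=w$ and $\xi(m)\in R_j$. As
$\iota^a_ms_{\ell m}p^a_m=p^a_\ell s_{\ell m}\iota^a_\ell$, the extra
terms add up to
$$\nu\sum_{j_m=w}\ \sum_{a\in R_j}\iota^a_ms_{\ell m}p^a_m
=\nu\sum_{a\in R_j}p^a_\ell C_\ell\iota^a_\ell.$$
Moving them to the left side gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Work on a word with $j_\ell=w$. An operator $f_m$ commutes with
$s_{\ell k}$ for $k\neq m$, and $s_{\ell m}$ occurs in $C_\ell$ exactly
when position $m$ carries $w$. Therefore
$$[C_\ell,f_m]=
\begin{cases}
s_{\ell m}f_m&\text{for }f=\mu,\ \iota^a,\\
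-f_ms_{\ell m}&\text{for }f=\pi,\ p^a,\\
0&\text{for }f=b.
\end{cases}$$
The operator $\mu_\ell\pi_\ell$ commutes with $\iota^a_m$, $p^a_m$ and
$b_m$, which settles these three cases. For the other two, Lemma
\ref{relations}(i) gives
\begin{align*}
[\mu_\ell\pi_\ell,\mu_m]&=-\nu\mu_\ell s_{\ell m}
=-\nu s_{\ell m}\mu_m=-\nu[C_\ell,\mu_m],\\
[\mu_\ell\pi_\ell,\pi_m]&=\nu s_{\ell m}\pi_\ell
=\nu\pi_ms_{\ell m}=-\nu[C_\ell,\pi_m].\qedhere
\end{align*}
\end{proof}

\section{\bf Proof of Proposition \ref{functor}}

Put $u_\ell:=z_\ell-\la_i$, so that $a'_\ell=u_\ell\iota^a_\ell$. The
operators of Definition \ref{reflection} are $S_n$-equivariant and natural
in $V$. We must show that they preserve $V'$ and satisfy (I) and (II).

\medskip
{\bf Stability of $V'$.}
By Lemma \ref{key}, each of $b_\ell$, $p^a_\ell$, $u_\ell\iota^a_\ell$
commutes with $\pi_m$ for $m\neq\ell$. So it only remains to see that
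$\pi_\ell$ kills $u_\ell\iota^a_\ell v$, for $v\in V'_{\jj}$ with
$j_\ell=t(a)$. The word of $\iota^a_\ell v$ has no letter $i$, so on it
$\pi_\ell\mu_\ell\pi_\ell=\la_i\pi_\ell$ by Lemma \ref{relations}(ii).
Hence
$$\pi_\ell u_\ell\iota^a_\ell v=\nu\pi_\ell C_\ell\iota^a_\ell v
=\nu\sum_{m\in\Delta(\jj)}s_{\ell m}\iota^a_\ell\pi_mv=0.$$

\medskip
{\bf Relation (I).}
The words $\jj$ and $\hj$ have the same pattern of equal letters, so they
define the same element $C_\ell$. If $j_\ell=i$, then $\pi_\ell$ vanishes
on $V'_{\jj}$, and the left side of (I) is
$$\sum_{a\in R}u_\ell\iota^a_\ell p^a_\ell=u_\ell=-\la_i+\nu C_\ell.$$
If $j_\ell=j\neq i$, then by Lemma \ref{relations}(iii) it is
$$\sum_{b\in Q\setminus R}[b_\ell,b^*_\ell]
-\sum_{a\in R_j}p^a_\ell(z_\ell-\la_i)\iota^a_\ell
=\la_j+|R_j|\,\la_i+\nu C_\ell.$$
In both cases we obtain $(r_i\la)_{j_\ell}+\nu C_\ell$.

\medskip
{\bf Relation (II).}
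Let $\ell\neq m$ and write $s=s_{\ell m}$. For two edges not incident to
$i$, the relation is inherited from $V$. The operator $b_\ell$ commutes
with $p^c_m$ and $u_m\iota^c_m$, and $p^a_\ell$ commutes with $p^c_m$.
Since (II) is antisymmetric, only the pairs $(a^*,c)$ and $(a,c)$ are
left. For the first, Lemma \ref{key} gives
$$[p^a_\ell,u_m\iota^c_m]=[p^a_\ell,z_m]\,\iota^c_m
=\nu p^a_\ell s\,\iota^c_m=\nu p^a_\ell\iota^c_\ell s=\delta_{ac}\,\nu s.$$
For the second, it gives
$$a'_\ell c'_m=u_\ell(u_m-\nu s)\,\iota^a_\ell\iota^c_m,\qquad
c'_ma'_\ell=u_m(u_\ell-\nu s)\,\iota^a_\ell\iota^c_m.$$
Now $u_m-\nu s$ is a linear combination of $\mu_m\pi_m$ and permutations
fixing $\ell$. By Lemma \ref{key} it commutes with $u_\ell$, and so
\begin{equation}\label{hecke}
u_\ell(u_m-\nu s)=(u_m-\nu s)u_\ell=u_m(u_\ell-\nu s).
\end{equation}
Thus $[a'_\ell,c'_m]=0$, as required. \qed

\section{\bf The equivalence and two consequences}

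\subsection{}
Following \cite{Ga}, let $\Lambda_i$ be the set of
$(\la,\nu)\in\kk^I\times\kk$ for which both elements
$\la_i\pm\nu(s_{12}+\cdots+s_{1r})$ are units of $\kk[S_r]$, for every
$r=1,\ldots,n$. This set is stable under $(\la,\nu)\mapsto(r_i\la,\nu)$.

\begin{theorem}\label{equivalence}
Let $(\la,\nu)\in\Lambda_i$. Then
$F_i:\A_{n,\la,\nu}\md\to\A_{n,r_i\la,\nu}\md$ is an equivalence, and the
functor $F_i$ in the opposite direction is a quasi-inverse.
\end{theorem}

\begin{proof}
Since $r_i^2=1$ and $(r_i\la,\nu)\in\Lambda_i$, it suffices to give a
natural isomorphism from $V$ to $V'':=F_i(V')$, where $V'=F_i(V)$. We mark
the operators of $V'$ and $V''$ with one and two primes.

\medskip
{\bf Step 1}, \emph{description of $V''$.}
On words in $(I\sqcup\{w\})^n$ without the letter $i$, the spaces of $V$
and $V'$ coincide, as do the operators $\sigma$, $b_\ell$, $\iota^a_\ell$,
$p^a_\ell$ between them. We claim that on such a word, with $w$ in
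position $\ell$,
\begin{equation}\label{shift}
\mu'_\ell\pi'_\ell=\mu_\ell\pi_\ell-\la_i,\qquad
\Ker\pi'_\ell=\Ker(\mu_\ell\pi_\ell-\la_i).
\end{equation}
These operators keep the value of $\xi$ at the other positions, so we may
assume that there is no other $w$. Then $C_\ell=0$. By Definition
\ref{reflection}, $\mu'_\ell=\sum_a\iota^a_\ell p^a_\ell$ is the inclusion
of $\Ker\pi_\ell$, and
$\pi'_\ell=\sum_a(z_\ell-\la_i)\iota^a_\ell p^a_\ell
=\mu_\ell\pi_\ell-\la_i$. This proves (\ref{shift}).

It follows that $z'_\ell=z_\ell-\la_i$ on words without $i$. As
$(r_i\la)_i=-\la_i$, the second reflection undoes this shift. For
$\jj\in I^n$ we get
\begin{gather*}
V''_{\jj}=\{v\in V_{\hj}\mid\mu_m\pi_mv=\la_iv
\text{ for all }m\in\Delta(\jj)\},\\
b''_\ell=b_\ell,\qquad(a^*)''_\ell=p^a_\ell,\qquad
a''_\ell=z_\ell\iota^a_\ell.
\end{gather*}

\medskip
{\bf Step 2}, \emph{a homomorphism $\phi:V\to V''$.}
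Let $\jj\in I^n$ and $\Delta=\Delta(\jj)$. Define $\phi$ on $V_{\jj}$ to be
$$\mu_\Delta:=\prod_{m\in\Delta}\mu_m:\ V_{\jj}\longrightarrow V_{\hj}.$$
The factors commute by Lemma \ref{relations}(i). Given $m\in\Delta$, apply
$\mu_m$ last. It then acts on a word whose only $i$ is in position $m$,
where $\pi_m\mu_m=\la_i$. Hence $\mu_m\pi_m\mu_\Delta=\la_i\mu_\Delta$, so
$\phi$ takes values in $V''_{\jj}$.

The map $\phi$ is natural in $V$ and commutes with $S_n$ and the $b_\ell$.
If $j_\ell=i$, then
$$(a^*)''_\ell\phi=p^a_\ell\mu_\Delta
=\mu_{\Delta\setminus\{\ell\}}\,p^a_\ell\mu_\ell=\phi\,a^*_\ell.$$
If $j_\ell=t(a)$, then by Lemma \ref{key}
$$a''_\ell\phi=z_\ell\iota^a_\ell\mu_\Delta=\mu_\Delta z_\ell\iota^a_\ell
=\mu_\Delta\mu_\ell\pi_\ell\iota^a_\ell=\phi\,a_\ell.$$
The third equality holds because the image of $V_{\jj}$ under
$\iota^a_\ell$ lies in a word with only one $w$, where $C_\ell=0$. So
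$\phi$ is a homomorphism of $\A_{n,\la,\nu}$-modules. It is the identity
on $V_{\jj}$ when $\Delta(\jj)=\emptyset$.

\medskip
{\bf Step 3}, \emph{$\phi$ is bijective.}
Let $N$ be the kernel or the cokernel of $\phi$. This is an
$\A_{n,\la,\nu}$-module with $N_{\jj}=0$ whenever $\Delta(\jj)=\emptyset$.
Suppose $N\neq0$. Choose $\jj\in I^n$ with $N_{\jj}\neq0$ and
$r=|\Delta(\jj)|$ minimal, and pick $\ell\in\Delta(\jj)$. Each $a^*_\ell$
lowers the number of letters $i$, so it kills $N_{\jj}$. Relation (I) now
says that $\la_i+\nu C_\ell$ kills $N_{\jj}$. But this element is a unit
in the group algebra of the permutations of $\Delta(\jj)$, because
$(\la,\nu)\in\Lambda_i$. This contradiction shows that $N=0$.
\end{proof}

\subsection{}
Steps 1 and 2 made no assumption on the parameters, and this yields two
further statements. Write $A=\A_{n,\la,\nu}$ and $A'=\A_{n,r_i\la,\nu}$.
In either algebra, let $e$ be the sum of the $e_{\jj}$ with
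$\Delta(\jj)=\emptyset$. By construction, $eF_i(V)=eV$.

\begin{corollary}
For any $\la$ and $\nu$, the functor $F_i:A\md\to A'\md$ is an equivalence
if and only if $AeA=A$ and $A'eA'=A'$.
\end{corollary}

\begin{proof}
If the two equalities hold, then any module over $A$ or $A'$ which is
killed by $e$ is zero, and this replaces Step 3. Conversely, let $F_i$ be
an equivalence. Definition \ref{reflection} shows that $eV=0$ implies
$F_i(V)=0$. Thus $F_i(A/AeA)=0$, and so $A=AeA$. Also,
$A'/A'eA'\cong F_i(V)$ for some $V$. Then $eV=eF_i(V)=0$, whence
$A'/A'eA'=0$.
\end{proof}

We also obtain a reflection isomorphism, in the spirit of
\cite[\S6]{EGGO}, without writing down relations for $eAe$.

\begin{corollary}
For any $\la$ and $\nu$, the $\kk$-algebras $eAe$ and $eA'e$ are
isomorphic.
\end{corollary}

\begin{proof}
The functor $V\mapsto eV$ on $A\md$ is represented by $Ae$, so its natural
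endomorphisms are the elements of $eAe$. The action of $eA'e$ on
$eF_i(V)=eV$ therefore defines an algebra homomorphism
$\alpha:eA'e\to eAe$. In the same way we get $\beta:eAe\to eA'e$. An
element $y\in eAe$ acts on $eV''=eV$ as $\alpha\beta(y)$ does in $V$. Since
$\phi$ is $A$-linear and is the identity on $eV$, we have
$\alpha\beta(y)=y$. By symmetry, $\beta\alpha$ is the identity as well.
\end{proof}

\end{document}
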